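\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cM}{\mathcal M}

\title{Optimal Selection Factors for Robust Distance Approximation in Non-Positive Curvature Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that all but $f$ of $k$ given points lie in an unknown ball. Robust distance approximation asks for a point whose distance from the center of the ball is at most a constant times its radius. If the output must be one of the given points, the best constant in general metric spaces is $3$. Hsu and Sabato left the best constant in Hilbert spaces undetermined. We show that it is
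\[
\sqrt{2N/(N-1)},\qquad N=\lfloor (k-1)/f\rfloor,
\]
for every $f\ge1$ and $k\ge 2f+1$. The same factor is attained in every space of global non-positive curvature, of finite or infinite dimension. The rule that attains it repeatedly discards $N$ points of largest variance and returns a survivor. Its analysis rests on a sharp inequality for the change in the Fr\'echet variance when one point is exchanged for another. We also show that, over the class of non-positively curved spaces, rules that see only the pairwise distances have optimal factor exactly $2$, however few the outliers are. As a consequence, we determine the exact price of boosting the confidence of an estimator by selecting among independent copies.
\end{abstract}

\section{Introduction}

Robust distance approximation extends the median of finitely many numbers to metric spaces. Given points $z_1,\dots,z_k$ of a metric space $(\cM,d)$ and an integer $f$ with $1\le f<k/2$, put
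\[
\Delta_f(x)=\min\bigl\{r\ge0:\ \#\{j: d(x,z_j)\le r\}\ge k-f\bigr\},\qquad x\in\cM .
\]
A \emph{selection rule} returns one of the given points, say $\hat z$. It has \emph{factor} $C$ if, for every input,
\begin{equation}\label{factor}
d(\hat z,x)\le C\,\Delta_f(x)\qquad\text{for all }x\in\cM .
\end{equation}
In applications the $z_j$ are independent estimates of a parameter $x$, and all but $f$ of them lie within an unknown distance of $x$. Our goal is to find the smallest possible $C$. We do so for Hilbert spaces and, more generally, for the class of global \emph{non-positive curvature} (NPC) spaces, also known as CAT(0) or Hadamard spaces.

There are several reasons to insist that the output be one of the inputs.
\begin{itemize}
\item The estimates may satisfy a non-convex constraint, such as sparsity or low rank. Averaging can destroy the constraint, whereas selection keeps it.
\item In the space of phylogenetic trees \cite{BHV}, which is an NPC space, selection returns a tree that was actually inferred from data.
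\item The estimates may be fitted models that can be compared but cannot readily be combined.
\end{itemize}

The use of \eqref{factor} to raise the confidence of an estimator goes back to Nemirovsky and Yudin \cite{NY}. Hsu and Sabato \cite{HS} made a systematic study of the best constants. They call selection rules \emph{set-based} procedures, and they consider balls that contain more than a fraction $1/2+\alpha$ of the points. They showed that the input point with the smallest median distance to the inputs has factor $3$, and that $3$ cannot be improved in general metric spaces. For Hilbert spaces they gave lower bounds, based on the regular simplex, which do not meet their upper bounds.

Most other work allows the output to be any point of the space. This is the case for the geometric median in Banach spaces \cite{Minsker} and for the median-of-means tournament in Euclidean spaces \cite{LM}. It is also the case for the tournament of Yun and Park \cite{YP} in NPC spaces, which is analyzed with variance and quadruple inequalities in place of an inner product. We use the same two inequalities. The closest recent result comes from social choice. Cookson, Deltl and Oh \cite{CDO} proved that every finite electorate in a metric space contains a voter to whom no strict majority prefers another point by a factor of more than $2$. In a Hilbert space this implies that factor $2$ is attainable in \eqref{factor}, see Remark~\ref{rem:cdo}. That consequence is therefore not new. It does not improve as the number of outliers decreases, and its derivation uses the inner product.

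In this paper we determine the optimal factor for all $k$ and $f$. Put
\[
C_N=\sqrt{\frac{2N}{N-1}},\qquad N\ge2 ,
\]
so that $C_2=2$, $C_3=\sqrt3$ and $C_N\downarrow\sqrt2$. With $N=\lfloor(k-1)/f\rfloor$, we give a selection rule that has factor $C_N$ in every NPC space (Theorem~\ref{thm:main}). We show that no rule does better in $\mathbb R^N$ (Theorem~\ref{thm:lower}). In a Hilbert space our rule needs only the pairwise distances of the inputs. In general NPC spaces it also needs their Fr\'echet variances, and some information beyond the pairwise distances is indispensable for any factor below $2$ (Theorem~\ref{thm:dist}).

The rule discards groups of points, in the manner of the majority vote algorithm of Boyer and Moore \cite{BM}. Exchange arguments for groups with extremal sums of squared distances are familiar from Tverberg-type problems in Euclidean spaces, see for example \cite{PPV}. There they rely on the identity that expresses a variance through pairwise distances, and this identity fails in curved spaces. Our main technical step is an exchange inequality that holds in every NPC space with the Euclidean constants (Proposition~\ref{prop:exchange}).

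\section{Assumptions}

Throughout, $(\cM,d)$ is an NPC space. We make no assumption on its dimension, compactness or metric entropy.

\begin{definition}
A complete metric space $(\cM,d)$ is an \emph{NPC space} if for all $a,b\in\cM$ there is $m\in\cM$ such that
\[
d(x,m)^2\le\tfrac12d(x,a)^2+\tfrac12d(x,b)^2-\tfrac14d(a,b)^2\qquad\text{for all }x\in\cM .
\]
\end{definition}

Hilbert spaces, hyperbolic spaces and complete metric trees are NPC spaces. So is the product of two NPC spaces with the metric $(d_1^2+d_2^2)^{1/2}$.

For a tuple $S=(a_1,\dots,a_N)$ of points, with repetitions allowed, write
\[
F_S(x)=\frac1N\sum_{j=1}^N d(x,a_j)^2,\qquad V(S)=\inf_{x\in\cM}F_S(x).
\]
We call $V(S)$ the \emph{variance} of $S$. The infimum is attained at a unique point $m(S)$, the \emph{Fr\'echet mean} of $S$. The only other facts about NPC spaces that the deterministic results need are the following two, see \cite{Sturm,Bacak}.

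\begin{itemize}
\item[(A1)] \emph{Variance inequality.} For every tuple $S$ and every $x\in\cM$,
\[
F_S(x)\ge V(S)+d(x,m(S))^2 .
\]
\item[(A2)] \emph{Quadruple inequality.} For all $p,q,u,v\in\cM$,
\[
d(p,u)^2-d(p,v)^2-d(q,u)^2+d(q,v)^2\le2\,d(p,q)\,d(u,v).
\]
\end{itemize}

\begin{example}\label{ex:variance}
In a Hilbert space, (A1) is an equality and (A2) is the Cauchy--Schwarz inequality. Moreover,
\begin{equation}\label{pairwise}
V(S)=\frac1{2N^2}\sum_{i,j}d(a_i,a_j)^2 .
\end{equation}
For $N=2$, formula \eqref{pairwise} reads $V(a,b)=d(a,b)^2/4$, and it holds in every NPC space. For $N\ge3$ it can fail. The tips of a star with $N$ legs of unit length have variance $1$, while the right hand side of \eqref{pairwise} equals $2(N-1)/N$.
\end{example}

\section{An exchange inequality}

For $S=(a_1,\dots,a_N)$ and $z\in\cM$, let $S^{i\to z}$ be the tuple obtained by replacing $a_i$ with $z$. The first proposition says that a point far from the Fr\'echet mean can be exchanged into $S$ so as to increase the variance.

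\begin{proposition}[Exchange inequality]\label{prop:exchange}
For every $N\ge2$, every $N$-tuple $S$ and every $z\in\cM$,
\[
\frac1N\sum_{i=1}^N V(S^{i\to z})\ \ge\ V(S)+\frac{(N-1)\,d(z,m(S))^2-(N+1)\,V(S)}{N^2}.
\]
\end{proposition}

\begin{example}
In a Hilbert space the inequality is an identity. Indeed, \eqref{pairwise} gives
\[
N^2\bigl(V(S^{i\to z})-V(S)\bigr)=\sum_{j\ne i}\bigl(d(z,a_j)^2-d(a_i,a_j)^2\bigr).
\]
The average of the right hand side over $i$ is $(N-1)F_S(z)-2NV(S)$, and $F_S(z)=V(S)+d(z,m(S))^2$.
\end{example}

\begin{definition}
Let $\tau\ge0$. A tuple $S$ is \emph{$\tau$-stable against} $z$ if $V(S^{i\to z})\le(1+\tau)V(S)$ for all $i$.
\end{definition}

The second proposition shows that such a point $z$ is close to every point that is close to all members of $S$.

\begin{proposition}\label{prop:stable}
If an $N$-tuple $S$ with $N\ge2$ is $\tau$-stable against $z$, then
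\[
d(z,x)^2\le C_N^2\Bigl(1+\frac{N\tau}2\Bigr)F_S(x)\qquad\text{for all }x\in\cM .
\]
\end{proposition}

\section{Variance trimming}

Let $N\ge2$ and $f\ge1$ be integers with $Nf\le k-1$. In what follows, equal input points with different indices count as different inputs.

\begin{definition}\label{def:trim}
\emph{Variance trimming} with tolerance $\tau\ge0$ consists of $f$ rounds. In each round, choose $N$ of the remaining inputs whose tuple is $\tau$-stable against every other remaining input, and discard them. After the last round, return any remaining input as $\hat z$.
\end{definition}

A tuple of largest variance among the remaining inputs is $0$-stable against all the others, so every round can be carried out. Since $Nf<k$, at least one input survives.

\begin{theorem}\label{thm:main}
In every NPC space, the output of variance trimming satisfies
\[
d(\hat z,x)\le C_N\sqrt{1+N\tau/2}\ \Delta_f(x)\qquad\text{for all }x\in\cM .
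\]
In particular, for $k\ge2f+1$, the choices $N=\lfloor(k-1)/f\rfloor$ and $\tau=0$ give a selection rule with factor $C_N$.
\end{theorem}

\subsection{The case of pairs}

The choice $N=2$ is available whenever the ball contains a strict majority of the inputs. By Example~\ref{ex:variance}, the rule can then be run as follows: discard a farthest pair $f$ times and return a survivor. It suffices to sort all pairs by decreasing distance and to scan the list once.

\begin{corollary}\label{cor:pairs}
For $k\ge2f+1$, farthest-pair trimming has factor $2$ in every NPC space. It uses only the pairwise distances of the inputs and runs in time $O(k^2\log k)$.
\end{corollary}

\begin{example}
Take the inputs $-1,1,3$ on the real line, with $f=1$. All three have $\Delta_1=2$, so the median distance rule may return $3$. Since $\Delta_1(0)=1$, that rule has factor $3$ even on the line. Farthest-pair trimming discards $-1$ and $3$ and returns $1$.
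\end{example}

\begin{remark}\label{rem:cdo}
In a Hilbert space, the existence of a rule with factor $2$ also follows from \cite{CDO}. Their theorem, applied with one center, gives an input $z$ such that no point $y$ satisfies $2d(z_j,y)<d(z_j,z)$ for more than $k/2$ indices $j$. Suppose that $D=d(z,x)>2R$, where $R=\Delta_f(x)$, and put $y=x+(R/D)^2(z-x)$. For every $v$,
\[
\|v-y\|^2-\frac{R^2}{D^2}\|v-z\|^2=\Bigl(1-\frac{R^2}{D^2}\Bigr)\bigl(\|v-x\|^2-R^2\bigr).
\]
Hence every input within distance $R$ of $x$ satisfies $2d(z_j,y)<d(z_j,z)$. These inputs form a strict majority, which is a contradiction.
\end{remark}

\subsection{Cases with $N\ge3$}

An exhaustive search for a tuple of largest variance examines up to $\binom kN$ tuples in each round. A small positive tolerance makes this unnecessary.

\begin{proposition}\label{prop:time}
Let $0<\varepsilon\le1$. Variance trimming with $\tau=\varepsilon/N$ has factor at most $(1+\varepsilon)C_N$. Given the pairwise distances of the inputs, it can be carried out with $O(k^2N\log(2N)/\varepsilon)$ evaluations of the variance of an $N$-tuple.
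\end{proposition}

In a Hilbert space each evaluation is the sum \eqref{pairwise}. There the rule runs in time polynomial in $k$ and $1/\varepsilon$ once the distances are known, whatever the dimension.

\section{Lower bounds}

We first show that Theorem~\ref{thm:main} cannot be improved for any $k$ and $f$.

\begin{theorem}\label{thm:lower}
Let $f\ge1$, $k\ge2f+1$ and $N=\lfloor(k-1)/f\rfloor$. There are points $z_1,\dots,z_k\in\mathbb R^N$ such that for every $j$ there is $x\in\mathbb R^N$ with
\[
d(z_j,x)=C_N\,\Delta_f(x)>0 .
\]
Thus $C_N$ is the optimal factor in every Hilbert space of dimension at least $N$, and it is the optimal factor for the class of NPC spaces.
\end{theorem}

In the parametrization of \cite{HS}, the ball contains more than $(1/2+\alpha)k$ inputs and the factor must hold for all $k$. The answer is a step function of $\alpha$.

\begin{corollary}\label{cor:alpha}
Let $0\le\alpha<1/2$ and $N_\alpha=\lfloor2/(1-2\alpha)\rfloor$. The optimal factor of a set-based procedure with margin $\alpha$ is
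\[
\sqrt{2N_\alpha/(N_\alpha-1)},
\]
both in an infinite-dimensional Hilbert space and for the class of NPC spaces. In particular, it is $2$ for $\alpha<1/6$ and $\sqrt3$ for $1/6\le\alpha<1/4$.
\end{corollary}

Call a selection rule \emph{distance-based} if the index that it returns is a function of the matrix $(d(z_i,z_j))_{i,j\le k}$ alone. By \eqref{pairwise}, the factor $C_N$ is attained in Hilbert spaces by a distance-based rule. Negative curvature changes this.

\begin{theorem}\label{thm:dist}
For all $f\ge1$ and $k\ge2f+1$, the smallest factor that a distance-based rule can guarantee in all NPC spaces is exactly $2$. The lower bound holds already for products of a finite metric tree and a line.
\end{theorem}

\section{Confidence boosting}

Let $Z_1,\dots,Z_k$ be independent random elements of a separable NPC space such that
\begin{equation}\label{weak}
\mathbb P\bigl(d(Z_j,\theta)>r\bigr)\le p,\qquad j=1,\dots,k,
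\end{equation}
where $\theta\in\cM$ and $r\ge0$ are unknown. All ties in the rule are broken by index. Write
\[
\mathrm{KL}(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
\]

\begin{theorem}\label{thm:boost}
Let $N\ge2$ be an integer.
\begin{itemize}
\item[(i)] Suppose that $0<p<1/N$ and $k>N$. Let $\hat Z$ be the output of variance trimming with $f=\lfloor(k-1)/N\rfloor$ and $\tau=0$. Under \eqref{weak},
\[
\mathbb P\bigl(d(\hat Z,\theta)>C_Nr\bigr)\le\exp\bigl(-k\,\mathrm{KL}(1/N,p)\bigr).
\]
\item[(ii)] Suppose that $p\ge1/(N+1)$. There are a distribution on $\mathbb R^N$ and a number $r>0$ with the following property. For every $k$ and every selection rule, possibly randomized, applied to $k$ independent draws, there is $\theta$ satisfying \eqref{weak} such that
\[
\mathbb P\bigl(d(\hat Z,\theta)\ge C_Nr\bigr)\ge\frac1{N+1}.
\]
\end{itemize}
\end{theorem}

Hence, for $1/(N+1)\le p<1/N$, selection makes the failure probability exponentially small at the cost of a factor $C_N$ in the radius. With any smaller factor, the worst-case failure probability does not even tend to zero.

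As an illustration, let $X$ be a random element with Fr\'echet mean $x^*$ and $\sigma^2=\mathbb E\,d(X,x^*)^2<\infty$. The \emph{inductive mean} of independent copies $X_1,\dots,X_n$ is defined by $s_1=X_1$ and by letting $s_n$ be the point at fraction $1/n$ of the geodesic from $s_{n-1}$ to $X_n$. Sturm's law of large numbers \cite{Sturm} states that $\mathbb E\,d(s_n,x^*)^2\le\sigma^2/n$.

\begin{corollary}\label{cor:mean}
Split $kn$ independent copies of $X$ into $k\ge3$ blocks of size $n$. Apply farthest-pair trimming with $f=\lfloor(k-1)/2\rfloor$ to the inductive means of the blocks. Then
\[
\mathbb P\Bigl(d(\hat Z,x^*)\le2\sigma\sqrt{10/n}\Bigr)\ge1-(3/5)^k .
\]
\end{corollary}

The order of this bound is the usual one for median-of-means estimators, and we do not claim that its constant is optimal. The estimator needs only geodesic interpolation and distances.

\section{Concluding remarks}

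We have found the optimal selection factor in Hilbert spaces of sufficiently large dimension, for every number of inputs and outliers, and have shown that non-positive curvature does not make it worse. The curvature does affect the information that an optimal rule needs. Pairwise distances suffice in Hilbert spaces, but over all NPC spaces they yield exactly the factor $2$.

Two questions are not addressed here. First, the lower bound of Theorem~\ref{thm:lower} uses dimension $N$. In smaller dimension the optimal factor can be lower: on the line a median has factor $1$. Second, we have treated only rules that return one of their inputs. Theorem~\ref{thm:main} bounds the factor of rules that may return any point, but our lower bounds do not apply to them.

\appendix
\section{Proofs}

\subsection{Proofs of the propositions in Section 3}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
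Write $S=(a_1,\dots,a_N)$, $F=F_S$, $m=m(S)$ and $V=V(S)$. Let $y_i$ be the Fr\'echet mean of $S^{i\to z}$. Let $y$ and $W$ be the Fr\'echet mean and the variance of the tuple $(y_1,\dots,y_N)$. By (A1) for this tuple,
\begin{equation}\label{vy}
\frac1N\sum_i d(y_i,x)^2\ge W+d(y,x)^2\qquad\text{for all }x\in\cM .
\end{equation}
Put
\[
\Phi=\frac1N\sum_iF(y_i),\qquad A=\frac1N\sum_id(y_i,m)^2,\qquad \delta=d(y,m).
\]
Since
\[
NV(S^{i\to z})=NF(y_i)-d(y_i,a_i)^2+d(y_i,z)^2,
\]
averaging over $i$ gives
\begin{equation}\label{sum}
\sum_iV(S^{i\to z})=N\Phi-\frac1N\sum_id(y_i,a_i)^2+\frac1N\sum_id(y_i,z)^2 .
\end{equation}
We bound the three terms on the right in turn.

For the first term we use three lower bounds on $\Phi$:
\begin{equation}\label{three}
\Phi\ge V+A,\qquad \Phi\ge W+F(y),\qquad \Phi\ge V+W+\delta^2 .
\end{equation}
The first is (A1) for $S$, applied at each $y_i$. The second is \eqref{vy} with $x=a_j$, averaged over $j$. The third follows from the first and from \eqref{vy} with $x=m$. Adding the first, the second and $N-2$ copies of the third, we obtain
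\begin{equation}\label{first}
N\Phi\ge(N-2)(V+W+\delta^2)+V+W+A+F(y).
\end{equation}

For the second term, (A2) with $(p,q,u,v)=(y_i,y,a_i,m)$ gives
\[
d(y_i,a_i)^2\le d(y_i,m)^2+d(y,a_i)^2-\delta^2+2\,d(y_i,y)\,d(a_i,m).
\]
The averages of $d(y_i,y)^2$ and $d(a_i,m)^2$ over $i$ are $W$ and $V$, respectively. By the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
\frac1N\sum_id(y_i,a_i)^2\le A+F(y)-\delta^2+2\sqrt{WV}.
\end{equation}

By \eqref{vy} with $x=z$, the third term is at least $W+d(y,z)^2$. When this bound, \eqref{first} and \eqref{second} are inserted in \eqref{sum}, the terms $A$ and $F(y)$ cancel. What remains is
\[
\sum_iV(S^{i\to z})\ge(N-1)V+\bigl(NW-2\sqrt{WV}\bigr)+\bigl((N-1)\delta^2+d(y,z)^2\bigr).
\]
The first bracket is at least $-V/N$. By the Cauchy--Schwarz and triangle inequalities, the second is at least
\[
\frac{N-1}N\bigl(\delta+d(y,z)\bigr)^2\ge\frac{N-1}N\,d(m,z)^2 .
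\]
Therefore
\[
\sum_iV(S^{i\to z})\ge NV-\frac{N+1}N\,V+\frac{N-1}N\,d(m,z)^2 .
\]
Dividing by $N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Write $m=m(S)$ and $V=V(S)$. By stability, the left hand side in Proposition~\ref{prop:exchange} is at most $(1+\tau)V$. Hence
\[
d(z,m)^2\le\gamma V,\qquad \gamma=\frac{N+1+N^2\tau}{N-1}.
\]
The triangle inequality, the Cauchy--Schwarz inequality and (A1) now give
\[
d(z,x)^2\le\bigl(\sqrt{\gamma V}+d(m,x)\bigr)^2\le(\gamma+1)\bigl(V+d(m,x)^2\bigr)\le(\gamma+1)F_S(x).
\]
Finally, $\gamma+1=(2N+N^2\tau)/(N-1)=C_N^2(1+N\tau/2)$.
\end{proof}

\subsection{Proofs of the results in Section 4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x\in\cM$ and put $R=\Delta_f(x)$. Call an input an outlier if its distance from $x$ exceeds $R$. There are at most $f$ outliers. If $\hat z$ is not an outlier, the claim follows from $C_N>1$.

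Suppose that $\hat z$ is an outlier. Then at most $f-1$ outliers were discarded. The $f$ discarded tuples are disjoint, so one of them, say $S$, contains no outlier. Thus $F_S(x)\le R^2$. The input $\hat z$ was still present in the round in which $S$ was discarded, so $S$ is $\tau$-stable against $\hat z$. Proposition~\ref{prop:stable} gives
\[
d(\hat z,x)^2\le C_N^2(1+N\tau/2)\,R^2 .\qedhere
\]
\end{proof}

Corollary~\ref{cor:pairs} is the case $N=2$, $\tau=0$ of the theorem.

\begin{proof}[Proof of Proposition~\ref{prop:time}]
The bound on the factor follows from Theorem~\ref{thm:main}, since $\sqrt{1+\varepsilon/2}\le1+\varepsilon$.

Consider one round, and let $D$ be the diameter of the remaining inputs. Start from an $N$-tuple that contains two inputs $a,b$ at distance $D$. As long as some exchange with another remaining input increases the variance by a factor of more than $1+\tau$, make such an exchange. The final tuple is $\tau$-stable against every other remaining input.

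If $D=0$, no exchange takes place. Suppose that $D>0$. Since $d(x,a)^2+d(x,b)^2\ge D^2/2$ for every $x$, the initial variance is at least $D^2/(2N)$. Every tuple $S$ of remaining inputs has variance at most $D^2$, as one sees by evaluating $F_S$ at a member of $S$. The number of exchanges is therefore at most
\[
\frac{\log(2N)}{\log(1+\tau)}\le\frac{2N\log(2N)}\varepsilon .
\]
Each search for an exchange takes at most $Nk$ evaluations. There are $f$ rounds and $fN<k$, which gives the stated bound.
\end{proof}

\subsection{Proofs of the results in Section 5}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $e_0,\dots,e_N$ be the standard basis of $\mathbb R^{N+1}$, and identify its affine hull with $\mathbb R^N$. Let $g$ be the centroid of the $e_i$, and put $x_i=2g-e_i$. Direct calculation gives
\begin{equation}\label{simplex}
\|x_i-e_i\|^2=\frac{4N}{N+1},\qquad \|x_i-e_l\|^2=\frac{2(N-1)}{N+1}=:r_N^2\quad(l\ne i).
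\end{equation}
In particular, $\|x_i-e_i\|=C_Nr_N$.

The definition of $N$ gives $Nf<k\le(N+1)f$. We can therefore place the $k$ inputs at $e_0,\dots,e_N$ so that each vertex receives at least one and at most $f$ of them. For each $i$, at least $k-f$ inputs lie at distance $r_N$ from $x_i$, and none is closer. Hence $\Delta_f(x_i)=r_N$. If $z_j=e_i$, the point $x=x_i$ has the required property. The last assertion of the theorem follows from this example and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
Put $q=1/2-\alpha$, so that $N_\alpha=\lfloor1/q\rfloor\ge2$. A ball contains more than $(1/2+\alpha)k$ inputs if and only if it omits at most $f=\lceil qk\rceil-1$ of them. If $f=0$, any input has factor $1$. Otherwise $N_\alpha f<N_\alpha qk\le k$, so Theorem~\ref{thm:main} applies with $N=N_\alpha$.

For the lower bound take $k=N_\alpha+1$. Then $1<qk\le(N_\alpha+1)/N_\alpha\le3/2$, so $f=1$ and $\lfloor(k-1)/f\rfloor=N_\alpha$. Theorem~\ref{thm:lower} completes the proof.
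\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The upper bound is Corollary~\ref{cor:pairs}. For the lower bound put $N=\lfloor(k-1)/f\rfloor$, and split the $k$ indices into $N+1$ nonempty classes of size at most $f$. Consider the matrix in which indices of the same class are at distance $0$ and indices of different classes are at distance $2$. Number the classes $0,\dots,N$ so that, on this matrix, the rule returns an index of class $0$.

Let $T$ be the metric tree with a center $o$ and $N$ legs of unit length, with tips $t_1,\dots,t_N$. In the NPC space $T\times\mathbb R$, place class $0$ at $(o,\sqrt3)$ and class $l$ at $(t_l,0)$ for $1\le l\le N$. Any two of these $N+1$ points are at distance $2$. The rule therefore returns $\hat z=(o,\sqrt3)$.

The point $x=(o,-1/\sqrt3)$ is at distance $2/\sqrt3$ from every $(t_l,0)$, so $\Delta_f(x)=2/\sqrt3$. On the other hand, $d(\hat z,x)=4/\sqrt3=2\Delta_f(x)$.
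\end{proof}

\subsection{Proofs of the results in Section 6}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
(i) Let $B$ be the number of indices $j$ with $d(Z_j,\theta)>r$. If $B\le f$, then $\Delta_f(\theta)\le r$, and Theorem~\ref{thm:main} gives $d(\hat Z,\theta)\le C_Nr$. Otherwise $B\ge f+1\ge k/N$. The variable $B$ is stochastically dominated by a binomial variable with parameters $k$ and $p$. By the Chernoff--Hoeffding bound \cite{Hoeffding},
\[
\mathbb P(B\ge k/N)\le\exp\bigl(-k\,\mathrm{KL}(1/N,p)\bigr).
\]

(ii) Take the uniform distribution on the vertices $e_0,\dots,e_N$ from the proof of Theorem~\ref{thm:lower}, and put $r=r_N$. By \eqref{simplex}, condition \eqref{weak} holds for each of $\theta=x_0,\dots,x_N$. The output $\hat Z$ is always a vertex, so $\mathbb P(\hat Z=e_i)\ge1/(N+1)$ for some $i$. Choose $\theta=x_i$. On the event $\hat Z=e_i$ we have $d(\hat Z,\theta)=C_Nr$.
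\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
By Sturm's bound and Markov's inequality, the inductive means of the blocks satisfy \eqref{weak} with $\theta=x^*$, $r=\sigma\sqrt{10/n}$ and $p=1/10$. Apply Theorem~\ref{thm:boost}(i) with $N=2$, and note that $\mathrm{KL}(1/2,1/10)=\log(5/3)$.
\end{proof}

\end{document}
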